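\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tCS}{\tilde{\mathcal S}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fF}{\mathfrak F}
\newcommand{\NT}{N_{\scriptscriptstyle T}}
\newcommand{\p}{\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Non-contractible Orbits and a Trace Identity]{Non-contractible
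Periodic Orbits and the Trace of a Chain Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and G\"urel that, on a closed toroidally monotone or negative monotone symplectic manifold, non-contractible one-periodic orbits with non-zero total index force simple non-contractible orbits of arbitrarily large prime period. The proof uses no filtered, local or equivariant Floer homology. It consists in taking the supertrace of the identity $\p h+h\p=\id$ over a suitable set of periodic orbits. We also apply this computation to their companion theorem on hyperbolic orbits.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the mechanism by which a non-contractible periodic orbit of a Hamiltonian diffeomorphism forces infinitely many others. We show that for toroidally monotone or negative monotone manifolds this mechanism reduces to a few lines of linear algebra in the Floer complex.

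The results in question are due to Ginzburg and G\"urel, \cite{GG16}. In their main theorem, the one-periodic orbits in a free homotopy class $\ff$ with augmented action in some interval are assumed to have non-zero total index. The conclusion is that there is a simple orbit in $\ff^p$ for every large prime $p$. We prove this theorem in full; see Theorem \ref{thm:chi}. Their companion theorem starts instead from a single hyperbolic orbit. We obtain it as printed when roots in $\pi_1(M)$ are unique. For other groups we determine the classes of the new simple orbits only up to passing to a common power, a limitation shared by the original argument; see Theorem \ref{thm:hyp} and Remark \ref{rmk:roots}.

These theorems are non-contractible counterparts of the Hofer--Zehnder conjecture. The first result of this kind was proved by G\"urel for atoroidal manifolds, \cite{Gu}. Orita extended the method of \cite{GG16} to spherically monotone manifolds under conditions on the fundamental group, \cite{Or}. For orbits with non-torsion homology class and non-zero local Floer homology, Sugimoto treated all weakly monotone manifolds, \cite{Su}, and Bai, Shelukhin, Wilkins and Xu all closed manifolds, \cite{BSWX}. The last two works rely on $\Z_p$-equivariant Floer cohomology and the equivariant pair-of-pants product, and their conclusions are stated for homology classes.

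The proof in \cite{GG16} rests on a filtration of Floer homology by the augmented action. This filtration exists only under a gap condition on the spectrum. It has to be extended to degenerate Hamiltonians, although the gap condition is unstable, and then made compatible with continuation maps. We bypass the entire construction. If a Hamiltonian is within Hofer distance $E$ of one with no orbits in a given class, then its Floer complex in that class is contracted by a chain homotopy $h$ that raises the action by at most $E$. Taking the supertrace of $\p h+h\p=\id$ gives the following principle (Lemma \ref{lemma:trace}):
\begin{quote}
\emph{A set of orbits with non-zero total index is joined to its complement by an index-one Floer trajectory of energy at most $E$.}
\end{quote}
The set need not span a subcomplex or a subquotient, so no homology has to be attached to it. For the first theorem we take the orbits in an augmented action window, and for the second a single orbit. The Shub--Sullivan theorem is not needed either, and the ball-crossing theorem of \cite{GG14} is replaced by one paragraph on compactness.

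Several ideas below are borrowed. Comparing two nearby periods in one homotopy class is G\"urel's idea, \cite{Gu}, and the augmented action comes from \cite{GG09,GG16}. The estimate for $h$ goes back to Chekanov, \cite{Ch}, and underlies Usher's bound on the boundary depth, \cite{Us}. The principle above can be viewed as a barcode-free form of that bound; a treatment by barcodes was suggested in \cite{GG16}, and bar lengths are used in \cite{Su}. In the hyperbolic case, the combination of index recurrence with a crossing energy bound is taken from \cite{GG14,GG16}, and our proof of the bound is a variant of the one in \cite{CGG}. Finally, Lemma \ref{lemma:rot} combines the loop rotation operator of \cite{PS}, whose supertrace was computed in \cite{CG}, with the Reidemeister trace of Nielsen theory, \cite{Ji}.

Section \ref{sec:results} fixes the notation and states the theorems. The trace lemma is proved in Section \ref{sec:trace}, and the theorems are deduced in Section \ref{sec:proofs}.

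\section{Main results}
\label{sec:results}

\subsection{Conventions and notation}
\label{sec:conv}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold such that, for some $\lambda\in\R$, the class $[\omega]-\lambda c_1(TM)$ vanishes on every map of the two-torus to $M$. Thus $M$ is \emph{toroidally monotone} ($\lambda\geq0$) or \emph{toroidally negative monotone} ($\lambda<0$). The values of $c_1(TM)$ on tori generate a group $\NT\Z$, where $\NT=\infty$ if they all vanish. As in \cite{GG16}, Floer theory is understood in the classical sense when $M$ is weakly monotone, \cite{HS}, and in the sense of virtual cycles otherwise, \cite{FO,Pa}. We work over $\Q$, and the proofs are the same in both cases.

We identify free homotopy classes with conjugacy classes in $\pi_1(M)$. The image of a class $\ff$ in $H_1(M;\Z)/\Tor$ is $[\ff]$, and $\ff^\N=\{\ff,\ff^2,\ldots\}$. We say that \emph{roots are unique} in a group if $g_1^m=g_2^m$ with $m\in\N$ implies $g_1=g_2$. For $k\in\N$, we denote by $k'$ the least prime greater than $k$. By the prime number theorem, $k'-k=o(k)$.

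Let $H\colon S^1\times M\to\R$ be a Hamiltonian, where $S^1=\R/\Z$. A \emph{$k$-periodic orbit} is an integral curve $a\colon\R/k\Z\to M$ of its Hamiltonian vector field. The same curve viewed as $mk$-periodic is denoted by $a^m$, and an orbit is \emph{simple} if it is not of this form with $m>1$. We write $\PP_k(H,\ff)$ and $\PP_k(H,[\ff])$ for the sets of $k$-periodic orbits in a given homotopy or homology class. For a $k$-periodic Hamiltonian $K$, set
\[
\|K\|_k=\int_0^k\big(\max_M K_t-\min_M K_t\big)\,dt .
\]

Fix a loop $z\in\ff$ and a trivialization of $TM$ along it. A \emph{capping} of $a\in\PP_k(H,\ff^k)$ is a cylinder $\Pi$ from $z^k$ to $a$. It determines the action $\CA=-\int_\Pi\omega+\int_0^kH_t(a(t))\,dt$, the mean index $\Delta$ and, when $a$ is non-degenerate, the Conley--Zehnder index $\mu$. We have (see \cite{SZ})
\begin{equation}
\label{eq:mean}
|\Delta-\mu|\leq n,\qquad\text{and $\Delta=\mu$ for hyperbolic orbits.}
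\end{equation}
Changing the capping by a torus $v$ subtracts $\langle[\omega],v\rangle$ from $\CA$ and $2\langle c_1(TM),v\rangle$ from $\Delta$ and $\mu$. Hence $\Delta(a)\in\R/2\NT\Z$ and the \emph{augmented action}
\[
\tA(a)=\CA-\frac{\lambda}{2}\Delta\in\R
\]
depend only on $a$. Both are multiplied by $m$ when $a$ is replaced by $a^m$. The Poincar\'e--Hopf index of a non-degenerate orbit is $\ind(a)=(-1)^{\mu-n}$. For a finite set $S$ of such orbits, put $\chi(S)=\sum_{a\in S}\ind(a)$.

Call a one-periodic Hamiltonian $G$ \emph{generic} if all its periodic orbits are non-degenerate. Such Hamiltonians are $C^\infty$-dense. If $k$ is fixed and $G$ is $C^\infty$-close to $H$, then, by compactness, every $k$-periodic orbit of $G$ is close to one of $H$. The two orbits have the same homotopy class and nearly the same $\tA$ and $\Delta$. The \emph{augmented action spectrum} $\tCS(H,\ff)=\tA(\PP_1(H,\ff))$ is compact. For an interval $I$ whose end points are not in the spectrum, one sets
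\[
\chi(H,I,\ff)=\chi\big(\{y\in\PP_1(G,\ff)\mid\tA(y)\in I\}\big),
\]
where $G$ is any generic Hamiltonian sufficiently close to $H$.

\subsection{Results}

In both theorems $H$ is allowed to be degenerate.

\begin{Theorem}[{\cite[Thm.\ 2.2]{GG16}}]
\label{thm:chi}
Let $I$ be an interval whose end points are not in $\tCS(H,\ff)$, and suppose that $\chi(H,I,\ff)\neq0$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $[\ff]\neq0$ and $\PP_1(H,[\ff])$ is finite;
\item[(b)] $\ff\neq1$ and $\pi_1(M)$ is a torsion-free hyperbolic group.
\end{itemize}
Then, for all large primes $p$, the class $\ff^p$ contains a simple periodic orbit of $H$ of period $p$ or $p'$.
\end{Theorem}

For the second theorem, let $\fF$ be the set of classes $\fg$ such that $\fg^m=(\ff^d)^m$ for some $d,m\in\N$. Clearly $\fF\supset\ff^\N$, and $\fF=\ff^\N$ when roots in $\pi_1(M)$ are unique. This is so, for instance, when $\pi_1(M)$ is free abelian or torsion-free hyperbolic.

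\begin{Theorem}[{cf.\ \cite[Thm.\ 2.1]{GG16}}]
\label{thm:hyp}
Let $\NT\geq n/2+1$, and let $x$ be a hyperbolic one-periodic orbit of $H$ whose class $\ff$ has pairwise distinct powers. Then $H$ has infinitely many simple periodic orbits with class in $\fF$, and hence infinitely many geometrically distinct periodic orbits with class in $\ff^\N$. If the periodic orbits with class in $\ff^\N$ are isolated, then the periods of these simple orbits are unbounded.
\end{Theorem}

\begin{Remark}
\label{rmk:roots}
In \cite{GG16}, Theorem \ref{thm:hyp} is stated with $\ff^\N$ in place of $\fF$ for every fundamental group. The proof there begins by treating each periodic orbit with class in $\ff^\N$ as an iterate of a simple orbit with class in $\ff^\N$. This is not automatic. For example, in $\Gamma\times\Z_2$ the element $(f,1)$ is not conjugate to a power of $(f,0)$, but its square is. Without this assumption, the argument of \cite{GG16} yields infinitely many geometrically distinct orbits in $\ff^\N$, which Theorem \ref{thm:hyp} includes. We do not prove that $\fF$ can be replaced by $\ff^\N$ when the two sets differ.
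\end{Remark}

\section{The trace lemma}
\label{sec:trace}

\subsection{Preliminaries: the Floer complex}

Fix $k$ and a generic Hamiltonian $G$, and let $P=\PP_k(G,\ff^k)$. This set is finite. Given a cylinder $u$ from $a\in P$ to $b\in P$, cap $a$ arbitrarily and extend the capping along $u$ to $b$. Let $\CA(u)$, $\Delta(u)$ and $\mu(u)$ denote the value at $a$ minus the value at $b$. These numbers are additive under concatenation, and
\begin{equation}
\label{eq:A}
\CA(u)=\tA(a)-\tA(b)+\frac{\lambda}{2}\Delta(u).
\end{equation}
When $a=b$ we have $\Delta(u)=\mu(u)$, and therefore
\begin{equation}
\label{eq:torus}
a=b\ \text{ and }\ \mu(u)=0\quad\Longrightarrow\quad\CA(u)=0 .
\end{equation}

Fix a compatible almost complex structure $J$. The Floer complex depends on $k$-periodic auxiliary data, which we always choose so that the Floer equation is as $C^\infty$-close as needed to that of $(G,J)$. In the virtual setting, a \emph{Floer trajectory} may be broken and carry sphere bubbles. We use three standard facts; see \cite{HS,FO,Pa}, and \cite{Us} for the action estimates.

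\begin{itemize}
\item[(F1)] The Floer differential is a rational matrix $\p=(\p_{ab})_{a,b\in P}$, where $\p_{ab}$ counts Floer trajectories $u$ from $a$ to $b$ with $\mu(u)=1$. The total energy of such a trajectory is $\CA(u)>0$. (It is bounded by \eqref{eq:mean} and \eqref{eq:A}, so no Novikov ring is needed.)

\item[(F2)] Let $K$ be a $k$-periodic Hamiltonian with no $k$-periodic orbits in $\ff^k$, and let $E>\|G-K\|_k$. Then $\p h+h\p=\id$ for a matrix $h$ counting cylinders $w$ with $\mu(w)=-1$ and $\CA(w)\geq-E$.

\item[(F3)] The continuation map between two choices of auxiliary data for the same $G$ is the identity plus a count of cylinders with $\mu=0$ and $\CA>0$.
\end{itemize}

In (F2), $h$ is the usual chain homotopy between the identity and the continuation map from $G$ to $K$ and back. The latter vanishes since the complex of $K$ is zero. The homotopy counts solutions $w$ for the Hamiltonians $G+\kappa(s)(K-G)$, where $\kappa$ rises from $0$ to a value in $[0,1]$ and then falls back to $0$. The energy of such a solution is non-negative and at most $\CA(w)+\|G-K\|_k$, which gives the bound.

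\subsection{Isolated sets of orbits}

Call a set $S\subset P$ \emph{$E$-isolated} if no Floer trajectory $u$ with $\mu(u)=1$ and $\CA(u)\leq E$ has exactly one end in $S$.

\begin{Lemma}
\label{lemma:trace}
Let $K$ and $E$ be as in {\rm(F2)}. Then $\chi(S)=0$ for every $E$-isolated set $S$.
\end{Lemma}

\begin{proof}
By (F2),
\[
\chi(S)=\sum_{a\in S}\sum_{b\in P}\ind(a)\big(\p_{ab}h_{ba}+h_{ab}\p_{ba}\big).
\]
Suppose that $\p_{ab}h_{ba}\neq0$ for some $a,b\in P$. Then there are a trajectory $u$ from $a$ to $b$ as in (F1) and a cylinder $w$ from $b$ to $a$ as in (F2). Applying \eqref{eq:torus} to their concatenation, we get $\CA(u)=-\CA(w)\leq E$. Hence $a$ and $b$ are both in $S$ or both outside $S$. Thus only $b\in S$ contribute to the sum, and
\[
\chi(S)=\sum_{a,b\in S}\big(\ind(a)+\ind(b)\big)\,\p_{ab}h_{ba}=0,
\]
because $\ind(a)=-\ind(b)$ whenever $\p_{ab}\neq0$.
\end{proof}

\subsection{Change of period}

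The Hamiltonian $K$ will be $H$ run for time $k'$ instead of $k$. Set
\[
E_k=(k'-k+2)\|H\|_1+1=o(k).
\]

\begin{Proposition}
\label{prop:K}
Suppose that the powers of $\ff$ are pairwise distinct. If $k$ is large and $H$ has no simple $k'$-periodic orbit in $\ff^k$, then there is a $k$-periodic Hamiltonian $K$ with no $k$-periodic orbits in $\ff^k$ and with $\|H-K\|_k<E_k$. In particular, {\rm(F2)} applies with $E=E_k$ to every generic $G$ sufficiently close to $H$.
\end{Proposition}

\begin{proof}
A non-simple $k'$-periodic orbit in $\ff^k$ is an iterate of a one-periodic orbit whose class $\fg$ satisfies $\fg^{k'}=\ff^k$. By compactness, the one-periodic orbits represent finitely many classes $\fg$. Each of them determines the ratio $k/k'$. Indeed, $\fg^{k'}=\ff^k$ and $\fg^{l'}=\ff^l$ imply $\ff^{kl'}=\ff^{lk'}$, and hence $kl'=lk'$. Since $k/k'<1$ and $k/k'\to1$, non-simple orbits occur for only finitely many $k$. Thus $\PP_{k'}(H,\ff^k)=\emptyset$ under our assumptions.

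Choose an increasing diffeomorphism $\tau$ of $\R$ with $\tau(t+k)=\tau(t)+k'$ and with $\tau(t)=t$ on $[0,k-1]$. Set $K_t=\dot\tau(t)H_{\tau(t)}$. The $k$-periodic orbits of $K$ are the reparametrized $k'$-periodic orbits of $H$, so none of them lies in $\ff^k$. Within $[0,k]$, the two Hamiltonians differ only on $[k-1,k]$. There $K$ contributes $(k'-k+1)\|H\|_1$ to the norm and $H$ contributes $\|H\|_1$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:chi}}

In case (a), the powers of $\ff$ are obviously distinct. In case (b), they are distinct and, moreover, roots are unique. To see this, recall that for an element $f$ of infinite order in a hyperbolic group the map $j\mapsto f^j$ is a quasi-isometric embedding and $\langle f\rangle$ has finite index in the centralizer of $f$; see \cite[Cor.\ III.$\Gamma$.3.10]{BH}. Thus the stable word length $\lim|f^j|/j$ is positive. Being homogeneous and conjugation invariant, it separates the powers of $\ff$. Furthermore, the centralizer of a non-trivial element is torsion free and virtually cyclic, hence cyclic. It contains all roots of that element, so these are unique.

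We may assume that $I=(\alpha,\beta)$ is bounded. Fix $\delta>0$ smaller than the distance from $\{\alpha,\beta\}$ to $\tCS(H,\ff)$. Let $p$ be a large prime, and suppose that $\ff^p$ contains no simple orbit of period $p$ or $p'$. Then every orbit in $\PP_p(H,\ff^p)$ has the form $y^p$, where $y$ is one-periodic. Call such an orbit $y$ \emph{stray} if $y\notin\ff$. The number of stray orbits is bounded by a constant $m$ independent of $p$: in case (a) they lie in $\PP_1(H,[\ff])$, and in case (b) there are none.

The augmented actions of the orbits in $\PP_p(H,\ff^p)$ form the set $p\,\tCS(H,\ff)$ together with at most $m$ further points. Hence the interval $(p\alpha-p\delta,\,p\alpha+p\delta)$ contains an open subinterval of length $2p\delta/(m+1)$ free of these values. Let $\alpha_p$ be its midpoint, and define $\beta_p$ similarly. Take a generic $G$ sufficiently close to $H$, depending on $p$, and set
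\[
S=\{a\in\PP_p(G,\ff^p)\mid\alpha_p<\tA(a)<\beta_p\}.
\]

If exactly one of two orbits $a,b\in\PP_p(G,\ff^p)$ is in $S$, then
\[
|\tA(a)-\tA(b)|\geq\frac{p\delta}{m+1}.
\]
On the other hand, by \eqref{eq:mean} and \eqref{eq:A}, the ends of a trajectory with $\mu(u)=1$ and $0<\CA(u)\leq E_p$ satisfy
\[
|\tA(a)-\tA(b)|\leq E_p+\frac{|\lambda|}{2}(2n+1)=o(p).
\]
Therefore, $S$ is $E_p$-isolated when $p$ is large.

For $y\in\PP_1(G,\ff)$, we have $y^p\in S$ if and only if $\tA(y)\in I$. Moreover, $\ind(y^p)=\ind(y)$, because the index is determined by the parity of the number of real Floquet multipliers greater than one, and $p$ is odd. Thus
\begin{equation}
\label{eq:sum}
\sum_{y\in\PP_1(G,\ff),\ y^p\in S}\ind(y^p)=\chi(H,I,\ff)\neq0 .
\end{equation}

Consider the time shift $\rho a(t)=a(t+1)$. The cylinder $(s,t)\mapsto a(t+s)$, $s\in[0,1]$, from $a$ to $\rho a$ has $\CA=\Delta=\mu=0$. Hence $\rho$ generates an index-preserving $\Z_p$-action on $S$, whose fixed points are the iterates of one-periodic orbits. If $H$ has no stray orbits, then neither does $G$, and the fixed points are exactly the orbits $y^p$ in \eqref{eq:sum}. By Proposition \ref{prop:K} and Lemma \ref{lemma:trace},
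\[
0=\chi(S)\equiv\chi(H,I,\ff)\pmod p ,
\]
which is impossible for $p>|\chi(H,I,\ff)|$. This proves the theorem in the absence of stray orbits, and in particular in case (b).

In general, \eqref{eq:sum} contradicts the following variant of Lemma \ref{lemma:trace}, in which the identity is replaced by the time shift.

\begin{Lemma}
\label{lemma:rot}
Let $k=p$ be an odd prime, let $K$ and $E$ be as in {\rm(F2)}, and let $S$ be $E$-isolated. Then the sum on the left in \eqref{eq:sum} is zero.
\end{Lemma}

\begin{proof}
Consider the $\Q$-algebra whose basis consists of the triples $(a,\gamma,b)$, where $a,b\in P$ and $\gamma$ is a homotopy class of paths in $M$ from $a(0)$ to $b(0)$. The product is concatenation, and is zero when the ends do not match. Count every cylinder $u$ from $a$ to $b$ with the weight $(a,u(\cdot,0),b)$; in other words, use local coefficients. The weights are locally constant on moduli spaces and multiply under breaking. Hence $\p$ and $h$ become elements of this algebra, and still $\p h+h\p=1$.

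Shifting time by one carries the auxiliary data to new data with differential $\p'$. Set
\[
R=\sum_{a\in P}\pm\big(a,\,a|_{[0,1]},\,\rho a\big),
\]
where the sign records the effect of the shift on the orientation line of $a$; cf.\ \cite{CG}. For a trajectory $u$, the strip $u|_{\R\times[0,1]}$ is a homotopy between the paths $u(\cdot,0)\cdot b|_{[0,1]}$ and $a|_{[0,1]}\cdot u(\cdot,1)$. Therefore, $\p R=R\p'$. Let $C$ be the continuation map from (F3), so that $\p'C=C\p$. Then $T=RC$ commutes with $\p$, and hence
\begin{equation}
\label{eq:T}
T=\p(hT)+(hT)\p .
\end{equation}

Define a linear functional by setting $\tr(a,\gamma,b)=\ind(a)$ if $a=b\in S$ and the loop $\gamma$ is in the free homotopy class $\ff$, and $\tr(a,\gamma,b)=0$ otherwise. The terms of $T-R$ come from cylinders with $\mu=0$ and $\CA>0$. By \eqref{eq:torus} they have distinct ends, so $\tr T=\tr R$. The terms of $R$ with equal ends are $\pm(y^p,y,y^p)$, where $y$ is one-periodic. Here the sign is positive, since the group $\Z_p$ has odd order and so preserves the orientation of any line on which it acts. Thus $\tr T$ is the sum in \eqref{eq:sum}.

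Now let $X=(a,\gamma,b)$ occur in $\p$ and let $Y=(b,\gamma',a)$ occur in $hT$. Then $Y$ comes from a cylinder with $\mu=-1$ and $\CA\geq-E$. As in Lemma \ref{lemma:trace}, $a$ and $b$ are both in $S$ or both outside $S$, and they have opposite indices. The loops $\gamma\gamma'$ and $\gamma'\gamma$ are freely homotopic, so $\tr(XY)+\tr(YX)=0$. Summing over all such pairs and using \eqref{eq:T}, we obtain $\tr T=0$. This proves the lemma and the theorem.
\end{proof}

\begin{Remark}
In \cite[Sect.\ 4.1]{GG16}, stray orbits are excluded by the assertion that two distinct conjugacy classes have equal $p$th powers for at most one prime $p$. Whenever this holds in $\pi_1(M)$, Lemma \ref{lemma:rot} and (F3) can be dropped. It does not hold in all groups. Take two permutations of a countable set, each with no infinite cycles and with infinitely many cycles of every finite length greater than one. Let the first have no fixed points and the second infinitely many. They are not conjugate, but their $p$th powers are conjugate for every prime $p$.
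\end{Remark}

\subsection{Proof of Theorem \ref{thm:hyp}}

Suppose that only finitely many simple orbits have class in $\fF$. Then Proposition \ref{prop:K} applies for all large $k$.

An orbit in $\PP_k(H,\ff^k)$ is the $m$th iterate of a simple orbit of period $d=k/m$, whose class $\fg$ satisfies $\fg^m=(\ff^d)^m$ and so lies in $\fF$. Hence, as $k$ varies, only finitely many curves $\R\to M$ occur in these sets. It follows that there are $k_0\in\N$ and orbits $y_0=x^{k_0},y_1,\ldots,y_r$ such that
\[
\PP_{jk_0}(H,\ff^{jk_0})=\{y_0^j,\ldots,y_r^j\}\quad\text{for all $j\in\N$.}
\]
If $\NT=\infty$, then $[\omega]$ vanishes on tori and we take $\lambda=0$. If $\NT<\infty$, we use the pigeonhole principle to restrict $j$ to a sequence tending to infinity along which $j\Delta(y_i)\to0$ in $\R/2\NT\Z$ for all $i$.

We identify a curve $t\mapsto a(t)$ with its graph in $S^1\times M$. By the Hartman--Grobman theorem, $x$ has a compact neighborhood $U\subset S^1\times M$ that contains no other integral curve defined on all of $\R$.

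Put $k=jk_0$. Choose generic Hamiltonians $G_j$ and auxiliary data converging to $(H,J)$ so fast that the following conditions hold.
\begin{itemize}
\item Every orbit in $\PP_k(G_j,\ff^k)$ is close to some $y_i^j$, and its augmented action and mean index differ from those of $y_i^j$ by $o(1)$ as $j\to\infty$.
\item Exactly one of these orbits, $a_j$, is close to $x^k$. It is hyperbolic and lies in the interior of $U$. None of the others is contained in $U$.
\item Property (F2) applies to $G_j$ with $E=E_k$.
\end{itemize}

Since $\chi(\{a_j\})=\pm1$, Lemma \ref{lemma:trace} provides a trajectory $u_j$ with $\mu(u_j)=1$ and $0<\CA(u_j)\leq E_k$ which joins $a_j$, in one direction or the other, to a different orbit. After passing to a subsequence, we may assume that this orbit is close to $y_i^j$ for a fixed $i$.

We claim that $\lambda\Delta(u_j)\to0$. This needs proof only when $\NT<\infty$. In that case $\Delta(u_j)\to0$ modulo $2\NT$ by the choice of $j$. Since $a_j$ is hyperbolic, \eqref{eq:mean} gives $|\Delta(u_j)|\leq n+1<2\NT$, and the claim follows. Now, by \eqref{eq:A},
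\[
\CA(u_j)=\pm j\big(\tA(y_0)-\tA(y_i)\big)+o(1).
\]
The left-hand side is $o(j)$. Therefore $\tA(y_0)=\tA(y_i)$, and the energy $\CA(u_j)$ tends to zero.

It remains to see that this is impossible. If $u_j$ is broken or has bubbles, replace it by one of its cylindrical components with exactly one end at $a_j$. One end of $u_j$ then lies in the interior of $U$, while the other is not contained in $U$. So, for some $s_j$, the loop $u_j(s_j,\cdot)$ lies in $U$ and touches $\p U$ at a time $t_j$. Consider the maps
\[
v_j\colon\R^2\to M,\qquad v_j(s,t)=u_j\big(s+s_j,\,t+\lfloor t_j\rfloor\big).
\]
Since $H$ is one-periodic, they solve Floer equations converging to that of $(H,J)$. Their energy on every compact set tends to zero, so no bubbling occurs, and a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution $v$ with $\p_sv=0$; see \cite[Chap.\ 4]{MS}. Then $t\mapsto v(0,t)$ is an integral curve of $H$, defined on all of $\R$, which lies in $U$ and touches $\p U$. This contradicts the choice of $U$ and proves the first assertion.

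Finally, suppose that infinitely many simple orbits with class in $\fF$ have the same period. Then they accumulate at a periodic orbit with class in $\fF$. An iterate of that orbit is a non-isolated periodic orbit with class in $\ff^\N$, which proves the last assertion. \qed

\end{document}
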